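# A short proof that AV/Cost games have pure equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faliszewski et al. introduced participatory budgeting games in which projects choose their own costs. Their Theorem 1 states that, under the greedy AV/Cost rule with any approval-to-delivery-cost tie-breaking order, a pure Nash equilibrium exists and can be computed in polynomial time. We prove this theorem in full, in under a page, using a single invariant. The proof also repairs the theorem, since the algorithm in the July 2024 paper can return a non-equilibrium on three projects.

## 1. The theorem and prior work

There is a budget $B>0$ and a set of projects $P=\{1,\dots,m\}$. Project $i$ has $a_i\ge1$ approvals and a delivery cost $d_i\in[0,B]$. Write $a(X)=\sum_{i\in X}a_i$.

Each project reports a cost $c_i\ge0$, and we call $c_i/a_i$ its *rate*. The rule **AV/Cost** scans the projects in order of nondecreasing rate, breaking ties by a fixed order. It funds each project whose cost is at most the money still left, and skips the others. Project $i$ receives payoff $c_i-d_i$ if it is funded and $0$ otherwise. An *equilibrium* is a profile $c$ in which no project can increase its payoff by changing its own report.

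Put $t_i=d_i/a_i$, and number the projects in tie-breaking order. The order is called **A/D** if
$$t_1\le t_2\le\dots\le t_m .$$

**Theorem** (stated in [1, Theorem 1]). *For every game and every A/D tie-breaking order, AV/Cost has an equilibrium, and one can be computed in polynomial time.*

### What was known

The model and the statement are due to Faliszewski, Janeczko, Kaczmarczyk, Lisowski, Skowron and Szufa [1]. They also show that the proportional profile $c_i=Ba_i/a(P)$ is an equilibrium whenever it covers all delivery costs [1, Proposition 3]. For tie-breaking orders that are not A/D, there may be no equilibrium [1, Example 2].

The only earlier argument for the theorem that I know is the one in [1]. It raises groups of projects to a common rate and then repeats on the remaining budget. Its analysis is a simultaneous induction on five assertions, with three stopping cases. All comparisons and numbering here refer to the July 2024 text. I have not examined the full text of the conference version [2].

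I keep from [1] the idea of pricing in rounds. The common rate used in a round is the proportional-share threshold familiar from Singer's budget feasible mechanisms [3]. Borodin, Lev and Strangway [4] study a related pricing game with an optimizing buyer and no delivery costs. No result of these papers is used below.

### What is new

The new step is a deletion rule: *before fixing the costs of a group, remove from it, one at a time, any project that could ask for more.*

The hard part of the theorem is to show that no project can profit by raising its cost. With the deletion rule, this holds by construction. Funded and unfunded projects are treated alike, there are no stopping cases, and the only invariant is inequality (2) below.

Section 2 contains the whole proof. Section 3 shows where the earlier algorithm fails. Section 4 deduces that approximate equilibria exist under every tie-breaking order. An independent appendix treats the companion theorem of [1] on the Method of Equal Shares.

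## 2. Proof of the theorem

### Construction

Maintain the set $U$ of unpriced projects and the remaining budget $R$. Initially $U=P$ and $R=B$. Write $U_k=\{i\in U:i\le k\}$. While $U\neq\emptyset$, perform the following round.

1. **Choose a rate.** Let
$$x=\min_{k\in U}\ \max\Big\{t_k,\ \frac{R}{a(U_k)}\Big\},\qquad T=\{i\in U:t_i\le x\}.\tag{1}$$
For $X\subseteq T$, let $\ell(X)$ be the money left when the rule is run on $X$ alone, with budget $R$ and costs $xa_i$.

2. **Delete.** Start with $F=T$. While some $i\in F$ satisfies $\ell(F\setminus\{i\})>xa_i$, delete one such $i$ from $F$.

3. **Fix costs.** Set $c_i=xa_i$ for all $i\in F$. Continue with $U'=U\setminus F$ and $R'=\ell(F)$.

Call the final set $F$ the *block* of the round. Deleted projects remain in $U'$ and are priced later. Since $F\subseteq T$, every assigned cost satisfies $c_i\ge d_i$.

### (a) The rate strictly increases from round to round

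Deleting $i$ increases $\ell(F)$ by exactly $xa_i$. Indeed, the run without $i$ ends with more than $xa_i$ to spare. So if $i$ is put back, it fits, every project that was funded still fits, and every project that was skipped is still skipped.

It follows that
$$\ell(F)>x\,a(T\setminus F)\qquad\text{whenever }F\ne T.\tag{2}$$
After the first deletion, (2) is just the deletion condition. Each further deletion adds the same amount to both sides.

Now take any $k\in U'$. Either $t_k>x$, or $\emptyset\ne U'_k\subseteq T\setminus F$, in which case (2) gives $R'/a(U'_k)>x$. By (1), the next rate exceeds $x$.

In particular $F\neq\emptyset$, since otherwise the next round would have the same $U$, $R$ and $x$. So the construction ends within $m$ rounds. On the resulting profile $c$, the rule scans the blocks in the order of their creation. It therefore reaches each block with exactly the budget $R$ of that round.

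Fix a project $i$, and let $U,R,x,F$ refer to the round in which it is priced.

### (b) The payoff of $i$ is $c_i-d_i$

This is clear if $c_i=d_i$. Otherwise $t_i<x$, and taking $k=i$ in (1) gives $x\,a(U_i)\le R$. The members of $F$ up to and including $i$ lie in $U_i$, so they all fit. Thus $i$ is funded.

### (c) No deviation is profitable

A report $z\le c_i$ earns at most $\max\{0,z-d_i\}\le c_i-d_i$.

After a report $z>c_i$, the scan begins with the earlier blocks, followed by $F\setminus\{i\}$. These leave $\ell(F\setminus\{i\})$, which is at most $c_i$ because Step 2 has stopped. So $i$ is not funded and earns $0$.

Hence $c$ is an equilibrium.

### Running time

There are at most $m$ rounds, each using $O(m^2)$ scans of length at most $m$. For rational input, start with a common denominator of $B,t_1,\dots,t_m$. Each round multiplies the required denominator by an integer at most $a(P)$, and every rate is at most $B$. So all numbers have polynomial bit length. ∎

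## 3. Why the deletion step is needed

Consider the game
$$B=9,\qquad a=(1,1,4),\qquad d=(s,s,8),$$
for any $s\in[0,2]$. The order $1,2,3$ is A/D.

**The earlier algorithm.** Algorithm 1 of [1] chooses a prefix of $k$ projects and gives them a common rate. As printed, its test for $k$ uses the inequality $t_k\sum_{i\le k-1}a_i\le B$. It chooses $k=3$ and returns $(3/2,\,3/2,\,6)$, which funds project 3 at a loss.

The sum was presumably meant to run up to $k$. With that correction, the algorithm chooses $k=2$ and returns $(2,2,8)$. This is not an equilibrium either. If project 1 reports $7$, then project 2 is funded, project 3 does not fit, and project 1 receives the remaining $7$.

The gap is in case (S1) of the proof of [1, Claim 1]. That proof asserts that the first excluded project is funded once it is scanned before the deviator. As the example shows, it may still be too expensive.

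**The new construction.** The first round has $x=2$ and $T=\{1,2,3\}$. Since $\ell(\{2,3\})=7>2$, we may delete project 1. No further deletion is possible, because $\ell(\{3\})=1\le2$ and $\ell(\{2\})=7\le8$. The second round gives project 1 the remaining $7$. The result is the equilibrium $(7,2,8)$.

**Identical projects must sometimes be separated.** For $s=2$, no equilibrium has $c_1=c_2$. Suppose one does, with common value $y$. In an equilibrium no project is funded at a loss, since it could report more than $B$.

- Suppose project 3 is funded. Then $8\le c_3\le9$, so project 1 is not funded, which forces $c_3<4y$. If $c_3=8$, project 3 gains by a small increase. If $c_3>8$, project 1 gains by reporting a cost in $(2,c_3/4)$.
- Suppose project 3 is not funded. Then $y\le2$, since otherwise project 3 gains by reporting slightly more than $8$. Also $c_3\ge4y$, since otherwise it is scanned first and funded. So projects 1 and 2 are funded, $y=2$ and $c_3\ge8$. Now project 1 gains by reporting $7$.

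Thus no construction that always prices identical projects alike can prove the theorem.

## 4. Arbitrary tie-breaking

The A/D assumption matters only for exact equilibria.

**Corollary.** *For every game, every tie-breaking order and every $\varepsilon>0$, there is a profile in which no project can gain more than $\varepsilon$ by deviating under AV/Cost.*

*Proof.* Number the projects in an A/D order and construct $c$ as in Section 2. Lower the rate of project $i$ by $(m-i)\delta$, and let $\eta$ be the total reduction in costs.

For small $\delta>0$, the new rates are positive and distinct, and they reproduce the old scanning order without any tie-breaking. The rule also makes the same decisions as before on every subset of $P$. This is because lowering costs preserves each inequality saying that a project fits, and a small change preserves the finitely many strict inequalities saying that a project does not.

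By (b), project $i$ now earns at least $c_i-d_i-\eta$. As in (c), a report above $c_i$ meets a remaining budget of at most $c_i+\eta$. So a deviation gains at most $2\eta$, which is below $\varepsilon$ for small $\delta$. ∎

## Appendix. The companion theorem for MES-Cost

Theorem 2 of [1] states that MES-Cost has a polynomial-time computable equilibrium under every tie-breaking order. It adds that this equilibrium is unique up to the reports of the projects it leaves unfunded. We give a short verification, using essentially the construction of [1], and show that uniqueness needs a nondegeneracy condition.

**The rule.** Each of $n$ voters starts with $b=B/n$. Let $b_v$ be the current balance of voter $v$. The rule repeatedly buys the unbought project $i$ with the least $\alpha$ satisfying
$$\sum_{v\text{ approves }i}\min\{b_v,\alpha c_i\}=c_i,$$
and charges each supporter the corresponding summand. It stops when no project is affordable. Purchases at cost zero move no money and give no positive payoff, so we ignore them.

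Let $M_i$ be the money currently held by the supporters of $i$. If all balances lie in $\{0,b\}$, an affordable project has $\alpha=b/M_i$, whatever its cost. The rule then buys the affordable project with the largest $M_i$.

**Construction.** Call $i$ *viable* if $M_i>d_i$. The *leader* is the viable project with the largest $M_i$, with ties broken as in the rule. While a leader $i$ exists, set $c_i=M_i$ and empty its supporters' balances. All other projects report $B+1$. This takes at most $m$ stages.

**Existence.** Every report in $c$ exceeds the delivery cost, so every affordable project is viable. The rule therefore buys exactly the leaders, in order.

A profitable deviation by $i$ must also exceed $d_i$. After it, the rule still buys the successive leaders until $i$ itself leads. At that point the supporters of $i$ hold only $c_i$. If $i$ never leads, it is never bought. So no deviation is profitable.

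**Uniqueness.** Assume that $M_i=d_i>0$ never occurs during the construction, including in its final state. Take any equilibrium, and suppose inductively that its run has so far agreed with the construction.

The next project bought, if any, is affordable and makes no loss, so it is viable. Hence the run stops if there is no leader. Otherwise the leader $i$ would be bought now if it reported the current $M_i$. Indeed, that report leaves the earlier purchases unchanged, because $i$ was viable at those stages and ranked below their leaders. Project $i$ cannot receive more than $M_i$ from now on, so in equilibrium it reports $M_i$ and is bought now. Thus every equilibrium agrees with $c$ on all projects funded under $c$. ∎

**The condition cannot be dropped.** Take one voter approving two projects, with $B=1$, $d=(1,0)$ and ties favouring project 1. Both $(1,2)$ and $(2,1)$ are equilibria, and they differ in both coordinates. Every equilibrium funds some project, since otherwise project 2 gains by reporting $1$. So no equilibrium of this game is unique in the stated sense.
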